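\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\HH}{{\rm H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cox}{{\rm Cox}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{nefthm}{Theorem~\ref{nef}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Big rational surfaces via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Testa, V\'arilly-Alvarado and Velasco that, in any characteristic, smooth projective rational surfaces with big anticanonical divisor have finitely generated Cox rings. The main step is a Riemann--Roch computation showing that nef divisors on these surfaces have no fixed components and no higher cohomology.
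\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cox rings}

Let $X$ be a smooth projective rational surface over an algebraically closed field, with canonical divisor $K_X$. Choose divisors $D_1,\ldots,D_r$ whose classes form a basis of $\Pic(X)$. Multiplication of rational functions makes
\[
\Cox(X) := \bigoplus_{D \in \mathbb{Z}D_1 \oplus \cdots \oplus \mathbb{Z}D_r} \HH^0\big(X,\OO_X(D)\big)
\]
into a $\Pic(X)$-graded algebra, the \defi{Cox ring} of $X$. When this algebra is finitely generated, $X$ is called a \defi{Mori dream space}~\cite{HK}. Our purpose is to give an elementary proof of the following result of Testa, V\'arilly-Alvarado and Velasco~\cite[Theorem~2.9]{TVV}.

\begin{mainthm}
If $X$ is a smooth projective rational surface and $-K_X$ is big, then $\Cox(X)$ is finitely generated.
\end{mainthm}

The usual approach is to show that nef divisors are semiample, which is a statement about their large multiples. It turns out to be easier to prove a statement about the divisors themselves.

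\begin{nefthm}
Let $X$ be a smooth projective rational surface with $-K_X$ big, and let $N$ be a nef divisor on $X$. Then $|N|$ is non-empty and has no fixed components, and $\HH^i(X,\OO_X(N))=0$ for $i>0$.
\end{nefthm}

The proof takes a few lines. If $|N|$ had a fixed part $Z \neq 0$, then Riemann--Roch would produce more than $N \cdot Z$ independent sections of $K_X+Z$. A second application of Riemann--Roch, to the moving part of $|K_X+Z|$, shows that there are not that many. Finite generation then follows from the Koszul complex of a pencil and from the polyhedrality of the nef cone, which we also deduce from Riemann--Roch.

\begin{example}\label{examples}
The following surfaces indicate the scope of Theorem~\ref{nef} (see Remark~\ref{explained}).
\begin{itemize}
\item[(a)] On the blow-up of $\mathbb{P}^2$ at the ten nodes of a union of five general lines~\cite[Example~1.1]{TVV}, the divisor $-K_X$ is big but not effective.
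\item[(b)] On a del Pezzo surface of degree one, $|{-K_X}|$ has a base point. Thus isolated base points cannot be excluded.
\item[(c)] On the blow-up of $\mathbb{P}^2$ at the base points of a general pencil of cubics, where $-K_X$ is not big, there is a nef divisor $N$ with $-K_X\cdot N>0$ that has a fixed component.
\end{itemize}
\end{example}

\subsection{Previous work}

The proof of Theorem~\ref{main} in~\cite{TVV} has three parts. The polyhedrality of the effective cone is quoted from Nakayama~\cite[Proposition~3.3]{Nak}; the finiteness of the set of negative curves goes back to Sakai~\cite[Proposition~4.4]{Sak}. Nef divisors are then shown to be semiample. This uses the Perron--Frobenius Theorem for divisors that are not big, and the Hodge Index Theorem, Artin's contraction theorem~\cite{Art} and the Nakai--Moishezon criterion on the contracted surface for those that are. Finally, the finite generation of multisection rings of semiample divisors is quoted from~\cite[Lemma~2.8]{HK}. An independent proof by Chen and Schnell, which we have not seen, is reported in~\cite{TVV}.

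Artebani and Laface extended the contraction argument to anticanonical Iitaka dimension one~\cite[Theorem~3.4]{AL}. Laface and Testa proved that on any smooth projective rational surface a nef divisor $N$ with $-K_X\cdot N>0$ is semiample~\cite[Lemmas~2.2, 2.3 and~3.1]{LT}. Theirs is the most direct earlier argument we know for the second part. It avoids the contraction by using Kodaira vanishing to lift sections from a possibly non-reduced curve orthogonal to $N$. It still needs the Hodge Index Theorem, the Nakai--Moishezon criterion, the Picard group of that curve, and a separate argument when $N$ is not big.

Harbourne proved the vanishing in Theorem~\ref{nef} when $K_X^2>0$~\cite{Har96}, and he determined the cohomology and base loci of nef divisors whenever $-K_X$ is effective~\cite[Theorem~III.1]{Har97}; compare~\cite[Remark~2.4]{TVV}. We know of no reference for Theorem~\ref{nef} in the generality stated here.

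\subsection{Relation to earlier proofs}

The proof below replaces all three parts. Its tools are Riemann--Roch, Serre duality and adjunction, together with the basic facts listed at the start of Section~\ref{proof}. It quotes no cone, contraction or Kodaira-type vanishing theorem and no criterion for finite generation, and it does not distinguish between big and non-big nef divisors. It also gives an explicit finite set of classes in which the Cox ring is generated (Remark~\ref{explicit}).

The new step is the estimate for the moving part of $|K_X+Z|$ in the proof of Theorem~\ref{nef}. The other steps adapt known ideas. Lemma~\ref{degree}(2) and the idea of intersecting an adjoint divisor with $N$ appear in~\cite[Lemma~2.3]{TVV}. Theorem~\ref{cone} uses the classical descent by adjunction; for related results on anticanonical surfaces see~\cite{LH} and~\cite[\S4.1]{Rai}. Lemma~\ref{moving}, and the comparison of a nef divisor with its moving part, are in the spirit of~\cite{Har96,Har97}. Lemma~\ref{pencil} is a form of the Castelnuovo--Mumford argument. Koszul complexes are used in this way to restrict the degrees of generators of Cox rings in~\cite{ACL} and, for weak del Pezzo surfaces, in~\cite[Theorem~2.1]{AP}. The removal of negative curves in the last proof is as in~\cite{GM} and~\cite[Lemma~2.7]{TVV}. We prove everything that we need from these sources.

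\section{Big rational surfaces have finitely generated Cox rings}\label{proof}

Throughout this section $X$ is a smooth projective rational surface over an algebraically closed field, $K:=K_X$, and $-K$ is big. We use the same symbol for a divisor and its class, and we write $\HH^i(D)$ for $\HH^i(X,\OO_X(D))$ and $h^i(D)$ for its dimension. A \defi{negative curve} is an integral curve $C$ with $C^2<0$. Such a curve is the only member of $|C|$, and all other integral curves are nef.

We use the following standard facts. Since $X$ is rational, $\Pic(X)$ is free of finite rank with non-degenerate intersection pairing, and $\HH^1(\OO_X)=\HH^2(\OO_X)=0$. A nef divisor has non-negative square~\cite{Kl}. A cone defined by finitely many rational linear inequalities is generated by finitely many lattice vectors. Since the ground field is infinite, a non-empty linear system without fixed components has a member containing no curve from a prescribed finite set.

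Bigness of $-K$ means that we can write
\[
-mK \sim A+E
\]
with $m$ a positive integer, $A$ an ample divisor and $E$ an effective divisor. We fix such an expression and call $\deg D := A\cdot D$ the \defi{degree} of $D$. Note that $\deg K<0$. If $\deg D>\deg K$, then $K-D$ is not effective, so Serre duality and Riemann--Roch give
\begin{equation}\label{RR}
\HH^2(D)=0 \qquad\text{and}\qquad h^0(D) \geq \chi(D) = 1+\tfrac12\, D\cdot(D-K).
\end{equation}
This applies when $D$ is nef or effective, and when $D=K+Z$ with $Z$ effective and non-zero.

\begin{lemma}\label{degree}
\leavevmode
\begin{enumerate}
\item Non-zero classes that are nef or effective have positive degree, and only finitely many of them have degree below a given bound.
\item If $N$ is a non-zero nef class, then $K\cdot N<0$ and $N$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D_1,\ldots,D_r$ be a basis of $\Pic(X)$, and choose $n>0$ so that all the divisors $nA\pm D_i$ are ample. If $D$ is nef or effective, then $D\cdot(nA\pm D_i)\geq 0$, that is, $|D\cdot D_i|\leq n\deg D$. Both claims follow, because the integers $D\cdot D_i$ determine the class of $D$.

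(2) By (1) we have $-mK\cdot N\geq \deg N>0$. As $N^2\geq 0$, we get $h^0(N)>0$ from~\eqref{RR}.
\end{proof}

\begin{theorem}\label{cone}
The surface $X$ has finitely many negative curves, and its nef cone is generated by finitely many classes in $\Pic(X)$.
\end{theorem}

\begin{proof}
Let $S$ be the set of classes of integral curves $C$ with $-K\cdot C\leq 3$. Such a curve is either a component of $E$ or satisfies $\deg C\leq -mK\cdot C\leq 3m$, so $S$ is finite. By adjunction a negative curve has $-K\cdot C\leq C^2+2\leq 1$, which proves the first assertion.

We show by induction on the degree that every effective class $D$ lies in the monoid generated by $S$ and $-K$. We may assume that $D\neq 0$ and $D\notin S$. We may also assume that every member of $|D|$ is integral, as otherwise $D$ is a sum of two effective classes of smaller degree. Then $-K\cdot D\geq 4$. If $p\geq 0$ is the arithmetic genus of the members of $|D|$, then adjunction and~\eqref{RR} give
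\[
h^0(D)\geq p-K\cdot D\geq 4 \qquad\text{and}\qquad h^0(K+D)\geq p.
\]
A singularity at a given point imposes at most three linear conditions, so $|D|$ has a singular member. This member is integral, hence $p\geq 1$. Thus $K+D$ is effective and has smaller degree than $D$, and writing $D=(K+D)+(-K)$ completes the induction.

Since $-K$ pairs non-negatively with nef classes, it follows that the nef cone is defined in $\Pic(X)\otimes\mathbb{R}$ by the finitely many inequalities $x\cdot G\geq 0$ with $G\in S\cup\{-K\}$.
\end{proof}

\begin{lemma}\label{moving}
If $|M|$ is non-empty and has no fixed components, then $M$ is nef and $\HH^1(M)=0$. In particular $h^0(M)=\chi(M)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{cone}, some member of $|M|$ contains no negative curve. It is therefore a sum $C_1+\cdots+C_n$ of nef integral curves, with $n\geq 0$ and repetitions allowed, and $M$ is nef. Put $M_j:=C_1+\cdots+C_j$ and consider the exact sequences
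\[
0\longrightarrow \OO_X(M_{j-1})\longrightarrow \OO_X(M_j)\longrightarrow \OO_{C_j}(M_j)\longrightarrow 0.
\]
The group $\HH^1(C_j,\OO_{C_j}(M_j))$ is dual to $\HH^0(C_j,\OO_{C_j}(K-M_{j-1}))$, which vanishes because $(K-M_{j-1})\cdot C_j\leq K\cdot C_j<0$ by Lemma~\ref{degree}. Starting from $\HH^1(\OO_X)=0$, we obtain $\HH^1(M_j)=0$ for all $j$. The last assertion follows from~\eqref{RR}.
\end{proof}

We come to the main step.

\begin{theorem}\label{nef}
Let $X$ be a smooth projective rational surface with $-K_X$ big, and let $N$ be a nef divisor on $X$. Then $|N|$ is non-empty and has no fixed components, and $\HH^i(X,\OO_X(N))=0$ for $i>0$.
\end{theorem}

\begin{proof}
We may assume that $N\not\sim 0$, so that $N$ is effective and $K\cdot N<0$ by Lemma~\ref{degree}. Write $N=M+Z$, with $M$ the moving part and $Z$ the fixed part of $|N|$. By Lemma~\ref{moving} and~\eqref{RR} it suffices to show that $Z=0$. Suppose not.

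We have $\chi(M)=h^0(M)=h^0(N)\geq\chi(N)$, and hence
\[
0\leq \chi(N-Z)-\chi(N)=\tfrac12\, Z\cdot(K+Z)-N\cdot Z.
\]
By~\eqref{RR} it follows that
\[
h^0(K+Z)\geq 1+\tfrac12\, Z\cdot(K+Z)\geq 1+N\cdot Z>0.
\]
Let $L$ be the moving part of $|K+Z|$, which may be zero. By Lemma~\ref{moving}, $L$ is nef and $h^0(K+Z)=h^0(L)=1+\frac12\, L\cdot(L-K)$. This gives the first inequality in the chain
\[
2\,N\cdot Z \;\leq\; L\cdot(L-K) \;\leq\; L\cdot Z \;\leq\; L\cdot N \;\leq\; (K+Z)\cdot N \;<\; N\cdot Z .
\]
The next three hold because $L$ and $N$ are nef while $K+Z-L$ and $N-Z$ are effective, and the last holds because $K\cdot N<0$. Thus $N\cdot Z<0$, which is impossible since $N$ is nef.
\end{proof}

\begin{lemma}\label{pencil}
Let $N$ be a non-zero nef class. There are sections $s,t\in\HH^0(N)$ and $u\in\HH^0(2N)$ without common zeros such that, whenever $D-4N$ is nef,
\[
\HH^0(D)=s\,\HH^0(D-N)+t\,\HH^0(D-N)+u\,\HH^0(D-2N).
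\]
\end{lemma}

\begin{proof}
By Theorem~\ref{nef} there are non-zero sections $s,t\in\HH^0(N)$ whose divisors have no common component. Their common zero scheme $B$ is finite, possibly empty, and for each divisor $F$ we have the exact Koszul sequence
\[
0\longrightarrow \OO_X(F-2N)\longrightarrow \OO_X(F-N)^{\oplus 2}\xrightarrow{\ (s,t)\ } \mathcal{I}_B(F)\longrightarrow 0.
\]
If $F-2N$ is nef, then the first two sheaves have no higher cohomology, by Theorem~\ref{nef}. In that case:
\begin{itemize}
\item[(i)] $\HH^0(X,\mathcal{I}_B(F))=s\,\HH^0(F-N)+t\,\HH^0(F-N)$;
\item[(ii)] $\HH^1(X,\mathcal{I}_B(F))=0$, so the restriction $\HH^0(F)\to\HH^0(B,\OO_B(F))$ is surjective.
\end{itemize}
Since $B$ is finite, (ii) with $F=2N$ provides $u\in\HH^0(2N)$ vanishing at no point of $B$. Now let $D-4N$ be nef and let $f\in\HH^0(D)$. By (ii) with $F=D-2N$, there is $g\in\HH^0(D-2N)$ with $g|_B=f|_B/u|_B$. Then $f-ug$ is a section of $\mathcal{I}_B(D)$, and we apply (i) with $F=D$.
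\end{proof}

\begin{theorem}\label{main}
If $X$ is a smooth projective rational surface and $-K_X$ is big, then $\Cox(X)$ is finitely generated.
\end{theorem}

\begin{proof}
By Theorem~\ref{cone} the nef cone is generated by non-zero classes $N_1,\ldots,N_k\in\Pic(X)$. The set
\[
\mathcal{P}:=\Pic(X)\cap\big\{a_1N_1+\cdots+a_kN_k \;\big|\; a_i\in\mathbb{R},\ 0\leq a_i<4\big\}
\]
is bounded, hence finite, and it contains each $N_i$ and $2N_i$. Let $R\subset\Cox(X)$ be the subalgebra generated by the spaces $\HH^0(P)$ for $P\in\mathcal{P}$ and by a defining section $s_C$ of each negative curve $C$. There are finitely many such curves, so $R$ is finitely generated. We show by induction on the degree that $\HH^0(D)\subset R$ for every effective class $D$.

If $D$ is not nef, then $D\cdot C<0$ for some integral curve $C$. This curve is negative and lies in every member of $|D|$, so $\HH^0(D)=s_C\,\HH^0(D-C)\subset R$. If $D\in\mathcal{P}$, the inclusion holds by definition. If $D$ is nef and not in $\mathcal{P}$, then $D=\sum a_iN_i$ with all $a_i\geq 0$ and some $a_j\geq 4$, so $D-4N_j$ is nef. By Lemma~\ref{pencil} and the inductive hypothesis,
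\[
\HH^0(D)=\HH^0(N_j)\,\HH^0(D-N_j)+\HH^0(2N_j)\,\HH^0(D-2N_j)\subset R. \qedhere
\]
\end{proof}

\begin{remark}\label{explicit}
The proof shows that $\Cox(X)$ is generated in the classes of the negative curves and the classes in $\mathcal{P}$. It also recovers semiampleness with a uniform multiple: $|2N|$ is base point free for every nef divisor $N$, since the sections $s^2$, $t^2$ and $u$ from Lemma~\ref{pencil} have no common zero.
\end{remark}

\begin{remark}\label{explained}
We verify the claims of Example~\ref{examples}. In (a), the class $-2K_X$ is the sum of the pull-back of a line and the strict transforms of the five lines, so it is big. A plane cubic through the ten points would meet each of the five lines in four points, and so would contain them all. Hence $-K_X$ is not effective. In (b), the system $|{-K_X}|$ is a pencil and $K_X^2=1$. In (c), let $F\sim -K_X$ be a fiber of the elliptic fibration and let $\sigma$ be an exceptional curve. Then $N:=F+\sigma$ is nef and $-K_X\cdot N=1$. On each smooth fiber $F$, all sections of $\OO_F(N)\cong\OO_F(\sigma\cap F)$ vanish at the point $\sigma\cap F$, so $\sigma$ is a fixed component of $|N|$.
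\end{remark}

\end{document}
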